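# Beyond scalar states: an FPTAS for stochastic dynamic programs with any fixed number of resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic dynamic programs that manage a fixed number of divisible resources with free disposal. Actions may have any dimension, costs need not be convex, and all numbers are given in binary. We give a deterministic Fully Polynomial-Time Approximation Scheme (FPTAS) in two settings: for arbitrary capacities when demands have regular tails, and for arbitrary demands when there are no capacities or exogenous supplies. Without either assumption, the scheme certifies its own accuracy and runs in polynomial time with high probability once all demands are multiplied by a single random factor close to one.

Some such qualification is necessary. With two state variables and explicit linear data, approximating the optimal value is NP-hard. This answers a question of Halman and Nannicini. Approximation is PSPACE-hard even for lossless flow networks with a constant number of reservoirs.

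## 1 Introduction

Planning under uncertainty usually involves several stocks at once, such as products that share a plant, orders in transit, or reservoirs along a river. We model such a problem as a dynamic program (DP) with a $d$-dimensional state. In period $t=1,\dots,T$, independent random vectors $X_{t,1},\dots,X_{t,\ell}$ are added to the previous position $y_{t-1}$. We observe the resulting state $s_t$, choose a new position $y_t$, and pay $g_t(s_t,y_t)$. This is the cost of the cheapest action leading from $s_t$ to $y_t$, for instance the value of a linear program (LP). The problem is

$$
z^*=\inf\ \mathbb E\sum_{t=1}^T g_t(s_t,y_t),\qquad s_t=y_{t-1}+\sum_{j=1}^{\ell}X_{t,j},\qquad y_0=0, \tag{DP}
$$

where $y_t\in\mathbb R^d_+$ may depend on everything observed up to period $t$. Initial stock is a deterministic $X_{1,j}$, and $g_T$ includes the terminal cost. Bellman's recursion gives $z^*=v_0(0)$, where $v_T=0$ and

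$$
z_t(s)=\inf_y\{g_t(s,y)+v_t(y)\},\qquad v_{t-1}(y)=\mathbb E\,z_t\Big(y+\sum_jX_{t,j}\Big). \tag{1}
$$

An FPTAS finds a policy of cost at most $(1+\epsilon)z^*$ in time polynomial in the binary input size and $1/\epsilon$. Halman and Nannicini [8] give one for convex problems with $d=1$. They also show that bivariate convex functions have no succinct relative approximations. They leave open whether explicitly given problems with two or more state variables can be approximated. We show that the answer is negative in the worst case, and positive in every fixed dimension for a large class of resource management problems.

**Organization of the paper.** Sect. 2 states the assumptions and gives applications. Sect. 3 proves the hardness results. Sect. 4 converts rounding errors into a small change in demand, and Sect. 5 bounds the effect of that change. Sect. 6 assembles the approximation schemes, and Sect. 7 concludes.

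### 1.1 Relevance to existing literature

The method of $K$-approximation sets yields FPTASs for monotone or convex stochastic DPs with a scalar state [6, 7, 8]. It stores a relative approximation of each value function, which by [8] is impossible in general for $d=2$.

For fixed $d$, Chen, Dawande and Janakiraman [3] obtain additive error in pseudopolynomial time under $L^\natural$-convexity. Bounds for dual dynamic programming [10, 17], including the recent ones of Leclère [11], are also additive and depend polynomially on Lipschitz constants and diameters. The scheme of Swamy and Shmoys [14] needs a fixed number of stages and depends polynomially on a cost inflation factor. Our bounds depend only polylogarithmically on costs, Lipschitz constants and diameters.

Dyer and Stougie [4] prove that exact optimization is PSPACE-hard when distributions depend on decisions. Our hardness results concern approximation, with exogenous noise and constant dimension.

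### 1.2 Our contribution

Fix $d$. For DPs satisfying Conditions 1–3 below, we prove the following.

1. **Every instance can be solved up to a small change in demand** (Thm. 4.1). In time polynomial in the input size and $1/\delta$, we find a policy for the true demands that respects all capacities. Its cost is at most $1+\delta$ times the optimum for demands inflated by $1+\delta$.
2. **There is an FPTAS** if demands have regular tails, or if there are no capacities or supplies (Thm. 6.1). Regular tails include normal, gamma and lognormal laws of any scale whose coefficient of variation is at least inverse polynomial.
3. **There is a smoothed FPTAS with no further assumption** (Thm. 6.2). Only one number is perturbed.
4. **There is no unconditional scheme** unless P = NP, even for $d=2$ (Thms. 3.1 and 3.2).

To our knowledge, item 2 gives the first FPTAS for capacitated lost-sales systems with a fixed lead time and setup costs. The same holds for general capacitated production networks with free disposal and a fixed number of stock points.

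### 1.3 Techniques used

The algorithm is elementary: it runs (1) on a geometric grid, as in the state trimming of Ibarra and Kim [9] and Woeginger [16]. The usual analysis does not apply, because under capacities one rounding can change the value function by an exponential factor. We therefore do not approximate value functions, and so avoid the lower bound of [8]. We compare policies, shrinking a policy for inflated demands a little more in each period.

Comparison with a modified instance is familiar from resource augmentation in stochastic packing [2, 5]. Here we remove the modification by treating inflated demand as a small change of probability measure. The smoothed guarantee is in the sense of Spielman and Teng [13], in the form used by Beier and Vöcking [1]. Both reductions use McCormick's linearization of a product [12].

## 2 Preliminaries

### 2.1 Definitions

Each coordinate is either an *asset*, such as stock, or a *liability*, such as outstanding demand. We write $s\succeq s'$ if $s$ has at least as much of every asset as $s'$ and at most as much of every liability. The vector $s^{a,b}$ is obtained from $s$ by multiplying assets by $a$ and liabilities by $b$.

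A nonnegative random vector is a *supply* if it vanishes on the liabilities, and a *demand* if it vanishes on the assets. We write $z(\alpha)$ for the optimum of (DP) when all demands are multiplied by $\alpha$, so that $z^*=z(1)$. Throughout, $N=T(\ell+1)$ and $0<\epsilon\le1$.

### 2.2 Assumptions

The input includes an integer $U\ge2$ written in binary.

**Condition 1 (Random events).** The $X_{t,j}$ are independent supplies or demands with values in $[0,U]^d$. Each is either an explicit list of outcomes or has the form $\theta D$. In the latter case, $\theta\ge0$ is a rational vector with $\|\theta\|_\infty\le1$, and an oracle returns $\Pr(D\le u)$ and $\Pr(D<u)$ for the scalar $D\geq 0$.

**Condition 2 (Structure of the costs).** The functions $g_t:\mathbb R_+^d\times\mathbb R_+^d\to[0,\infty]$ are Borel, are given by value oracles, and satisfy:

- (i) *Free disposal:* $g_t(s',y')\le g_t(s,y)$ whenever $s'\succeq s$ and $y'\preceq y$.
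- (ii) *Divisibility:* $g_t(s^{a,b},y^{a,b})\le g_t(s,y)$ whenever $0<b\le a\le1$.
- (iii) *Recourse:* $g_t(s,y)\le g_t(s',y)+U\|s-s'\|_\infty$, and $g_t(0,0)\le U$.

**Condition 3 (Magnitudes).** For $\alpha\in[\frac12,4]$, we have $z(\alpha)\ge1/U$, and restricting positions to $[0,U]^d$ does not change $z(\alpha)$.

Conditions 2(iii) and 3 are the analogues of the Lipschitz, positivity and boundedness assumptions in [8]. Oracles return rationals of polynomial length, or $\infty$. By free disposal, $z(\alpha)$ is nondecreasing. The policy $y_t\equiv0$ gives

$$
1/U\le z(\alpha)\le4NU^2\qquad(\tfrac12\le\alpha\le4). \tag{2}
$$

The next condition is needed only for the worst-case FPTAS. It has parameters $\lambda\ge1$ and $\tau\ge0$.

**Condition 4 (Regularity).** One of the following holds.

- (a) Every demand has the form $\theta D$, and for some $R$ we have $\Pr(D\ge R/2)\le\tau$. On $(0,R)$, $D$ has a density $f$ such that $u^\lambda f(u)$ is nondecreasing. An atom at $0$ is allowed.
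- (b) The $g_t$ are jointly convex, and every demand has the form $\theta D$ with $u\Pr(D>u)\le\lambda\,\mathbb E(D-u)^++\tau$ for all $u\ge0$.
- (c) There are no supplies, and $g_t(\alpha s,\alpha y)\le\alpha^\lambda g_t(s,y)$ for $\alpha\ge1$. Here $\tau=0$.

For a smooth positive density, (a) asks that $-uf'(u)/f(u)\le\lambda$ below $R$. Clipping the following laws to $[0,R]$, with $R/2$ at the upper $\tau$-quantile, gives:

| Law | $-uf'(u)/f(u)$ | $\lambda$ |
|---|---|---|
| Normal$(\mu,\sigma^2)$, $\mu\ge0$ | $u(u-\mu)/\sigma^2$ | $O(\mu^2/\sigma^2+\ln\frac1\tau)$ |
| Gamma, shape $k$, scale $\vartheta$ | $u/\vartheta+1-k$ | $O(k+\ln\frac1\tau)$ |
| Lognormal$(\mu,\sigma^2)$ | $1+(\ln u-\mu)/\sigma^2$ | $O(\sigma^{-2}+\ln\frac1\tau)$ |

Thus $\tau$ can be exponentially small while $\lambda$ stays polynomial. For these laws $R$ grows more slowly than any power of $1/\tau$. By Condition 2(iii), clipping a demand changes the cost of a policy by at most $U\,\mathbb E(D-R)^+$.

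Case (b) admits discrete laws. Suppose $D\in\{0,\dots,R\}$ and $\Pr(D=k+1)\ge\Pr(D=k)/\lambda'$ for $k<R$. Then

$$\mathbb E(D-u)^+\ge\Pr(D>u+1)\ge\big(\Pr(D>u)-\Pr(D=R)\big)/\lambda',$$

so we may take $\lambda=R\lambda'$ and $\tau=R\Pr(D=R)$. This covers clipped Poisson laws whose mean and inverse mean are polynomially bounded.

### 2.3 Applications to resource management under uncertainty

Let the subscripts $\mathcal A$ and $\mathcal L$ select assets and liabilities. Consider

$$
g^0_t(s,y)=\min\{c_t(x):\ x\ge0,\ \ A_tx+E_ty_{\mathcal A}\le u_t+B_ts_{\mathcal A},\ \ C_ts_{\mathcal L}\le S_tx+F_ty_{\mathcal L}\}.
$$

Here $A_t$ is arbitrary, all other data are nonnegative, and $c_t\ge0$ is nondecreasing. We allow emergency purchases and write-offs at a unit price $W$, which may be exponentially large:

$$
g_t(s,y)=\inf_{s'\ge0}\{g_t^0(s',y)+W\|s-s'\|_1\}. \tag{3}
$$

Free disposal holds for $g_t^0$ by nonnegativity. Divisibility follows by replacing $x$ with $ax$. Both properties pass to $g_t$, which also satisfies Condition 2(iii). If $c_t$ is linear apart from a fixed number of setup costs, then $g_t$ is evaluated by a fixed number of LPs.

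This form includes bills of materials, shared capacities, transshipment, reservoir cascades and backlogging. Orders in transit and age classes of perishable stock are additional assets. Autoregressive demand with nonnegative coefficients is carried by additional liabilities, so demands may be dependent over time.

Free disposal can sometimes be obtained by reformulation. Take the classical lost-sales model, initially empty, with a fixed lead time, capacities, setup costs, holding cost $h$ and penalty $p\ge h$. Leftover stock equals cumulative arrivals, minus demands, plus lost sales. Adding the constant $C=h\sum_t(T+1-t)\mathbb ED_t$ to the objective therefore replaces the holding cost by a surcharge $h(T+1-t)$ on arrivals and lost sales in period $t$. In this model, discarding or withholding stock never helps, and neither does an emergency purchase at price $W\ge p+hT$. Hence it has the form (3).

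The original optimum is at least $h\sum_t\mathbb E|D_t-\operatorname{med}D_t|$. If $\mathbb ED_t\le\kappa\,\mathbb E|D_t-\operatorname{med}D_t|$ for all $t$, then $C$ is at most $T\kappa$ times that optimum. It then suffices to solve the new model to accuracy $\epsilon/(1+T\kappa)$.

## 3 Hardness results

### 3.1 Hardness with two state variables

**Theorem 3.1.** *Unless P = NP, no polynomial-time algorithm approximates $z^*$ within any constant factor for DPs satisfying Conditions 1–3 with $d=2$. This holds with explicit LP actions, linear stage costs, an explicit piecewise linear convex terminal cost that is at least $1$, and at most one two-point random variable per period.*

Taking the next position as part of the action, these are two-dimensional instances of the explicit model of [8].

*Proof.* Take a Subset Sum instance with positive integers $k_1,\dots,k_n$ and target $1\le k_0\le A=\sum_{t\ge1}k_t$. For an integer $B\ge1$, put $H=84nA^4$ and $V=Bn^2H$.

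The state consists of two liabilities $(x,r)$, initially $(0,A^2)$. In period $t\le n$, a demand $H\zeta_t$ is added to $r$, where $\zeta_t$ is Bernoulli with mean $1/V$. Write $J_t=\zeta_1+\dots+\zeta_t$. To move to $(x',r')$, we choose $\mu_1,\dots,\mu_n,\xi,w\ge0$, set $\beta=\sum_{j\text{ odd}}\mu_j$, and require

$$
\sum_j\mu_j\le1,\qquad r\le A^2+H\sum_jj\mu_j,\qquad x\le\xi,\qquad w\le\xi,\qquad w\le A\beta,
$$
$$
x'\ge\xi+k_t\beta,\qquad r'\ge r-2k_tw-k_t^2\beta.
$$

The cost is $\sum_jV^j\mu_j$. Write-offs as in (3) cost $W=V^{n+1}$ per unit. The terminal cost is

$$
1+B\sum_{j=0}^nV^j\,\big(r+2k_0x-jH-A^2-k_0^2+1\big)^+ .
$$

Free disposal is immediate, and divisibility follows by multiplying all action variables by $b$. No action needs $\xi>\max\{x,A\}$, so positions with $x\le2A$ and $r\le4(A^2+nH)$ suffice. Conditions 1–3 therefore hold with $\log U$ polynomial.

*Suppose no subset sums to $k_0$.* Choose $\mu_{J_t}=1$ (or $\mu=0$ if $J_t=0$), $\xi=x$ and $w=\beta x$, and make the last two constraints tight. Then $x$ is always a subset sum, and $r=J_tH+A^2-x^2$. Period $t$ costs at most $V^{J_t}$.

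The $j$-th terminal argument is $(J_n-j)H+1-(x-k_0)^2$. It is nonpositive for $j\ge J_n$ and at most $nH$ otherwise. So the terminal cost is at most $1+Bn^2HV^{J_n-1}=1+V^{J_n}$. Since $\mathbb EV^{J_t}\le2^n$, we obtain $z^*\le(n+2)2^n$.

*Suppose $\sum_tk_t\beta_t^*=k_0$ with $\beta^*\in\{0,1\}^n$.* Assume that some policy costs less than $B/4$, and follow the scenario with $J_t\equiv\beta^*_t\pmod 2$ for all $t$. Its first $t$ outcomes have probability at least $V^{-J_t}/2$. On this scenario, period $t$ therefore costs less than $BV^{J_t}/2$, and the terminal cost is less than $BV^{J_n}/2$.

It follows that in each period both the write-off and $\sum_{j>J_t}\mu_j$ are at most $\nu=B/V=1/(n^2H)$. Actions and write-offs reduce $r$ by at most $4A^2$ in total, so $\sum_jj\mu_j\ge J_t-4A^2/H$. With $\mu_0=1-\sum_{j\ge1}\mu_j$,

$$
\sum_{j<J_t}\mu_j\le\sum_{j<J_t}(J_t-j)\mu_j\le\frac{4A^2}H+n\nu.
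$$

Hence $|\beta-\beta_t^*|\le1-\mu_{J_t}\le\gamma$, where $\gamma=6A^2/H$. The constraints on $w$ then give $w\le\beta_t^*\xi+A\gamma$.

Let $(x_t,r_t)$ be the position after period $t$, let $u_t=\sum_{i=1}^tk_i\beta_i^*$, and define

$$\phi_t=r_t-J_tH-A^2+2u_tx_t-u_t^2 .$$

Then $\phi_0=0$. Substituting the constraints of period $t$ gives

$$
\phi_t\ge r_{t-1}-\nu-J_{t-1}H-A^2+2u_{t-1}\xi-2A^2\gamma+\big[\beta(2k_tu_t-k_t^2)-u_t^2\big].
$$

The bracket equals $-u_{t-1}^2$ at $\beta=\beta_t^*$, and its slope in $\beta$ is at most $2A^2$ in absolute value. Also $\xi\ge x_{t-1}-\nu$ and $\nu\le\gamma$. Thus $\phi_t\ge\phi_{t-1}-7A^2\gamma$, and $\phi_n\ge-\frac12$.

The terminal term with $j=J_n$ is $BV^{J_n}(\phi_n+1)\ge BV^{J_n}/2$, a contradiction. So $z^*\ge B/4$. Taking $B=4F(n+2)2^n$ separates the two cases by any prescribed factor $F$. ∎

### 3.2 Hardness of reservoir networks

In a *reservoir problem*, the assets are reservoirs. Each period has a lossless flow network that sends their contents and some fixed supplies to a deterministic demand and to the next period's reservoirs. Spilling is free. Each unit of purchased water or unmet demand costs $1$, and there is a constant terminal cost. The inflow vector of each period is either fixed or takes two equally likely values. This is a special case of (3).

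**Theorem 3.2.** *For some fixed number of reservoirs, approximating the optimum of a reservoir problem within any constant factor is PSPACE-hard.*

*Proof.* Deciding a sentence $Q_1\beta_1\cdots Q_n\beta_n:\ \sum_ik_i\beta_i\ne k_0$, with quantifiers over $\{0,1\}$, is PSPACE-complete. It is the complement of Quantified Subset Sum [15]. Let $A=\sum_{i\ge1}k_i\ge k_0$ and $C=4A^2$.

*Step 1: a game.* We use variables in $[0,C]$ and three kinds of instructions:

- the controller *chooses* a variable;
- an adversary *tosses* a variable in $\{0,1\}$;
- we *test* a linear inequality with coefficients $\pm1$ and an integer constant.

The controller wins if all tests hold. Copying and addition are enforced by a choice and two tests. Multiplication by a binary constant follows by repeated doubling. For a tossed $\beta$ and $x\in[0,A]$, the product $w=\beta x$ is enforced by $w\le x$, $w\le A\beta$ and $w\ge x+A\beta-A$.

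Start with $x=q=0$ and $m=1$. Round $i$ proceeds as follows.

1. If $Q_i=\exists$, choose $m_0,m_1$ and test $m_0+m_1\ge m$.
2. Toss $\beta$.
3. If $Q_i=\exists$, choose a new $m$ and test $m\ge m_0-\beta$ and $m\ge m_1+\beta-1$.
4. Replace $q$ by $q+2k_i\beta x+k_i^2\beta$, and then $x$ by $x+k_i\beta$.

This maintains $q=x^2$. At the end, test $q-2k_0x+k_0^2\ge m$. The game has polynomial length and needs only a constant number of variables at any time.

If the sentence is true, the controller puts all of $m$ on a true branch at each existential round. At the end, either $m=0$, or $m=1$ and $(x-k_0)^2\ge1$, so the controller wins.

If it is false, the adversary picks a false branch at universal rounds and the branch with larger $m_\beta$ at existential rounds. Then $x=k_0$ and $m\ge2^{-n}$, so the last test fails. Errors grow by at most a constant factor per instruction. Hence, for an absolute constant $c$ and any $T$ at least the length of the game, the controller loses even if each test may be violated by $e=2^{-cT}$.

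*Step 2: the network.* Represent a variable $v$ by two reservoirs meant to hold $v$ and $C-v$. For a choice, empty both and feed them from a common supply $C$. For a toss, empty both and give them inflow $(0,C)$ or $(1,C-1)$.

A test now says that a set $S$ of reservoirs holds at least some amount $c'$, and we omit it if $c'\le0$. To implement it, use three more reservoirs $P,Q,Q'$. With probability $\frac12$ the test is *waived*, and $P$ receives $c'$. Otherwise it is *enforced*, and $Q$ receives the sum of the amounts of all tests. A demand $c'$ must then be served from $S$, $P$ or $Q'$. Reservoir $Q$ feeds only the next period's $Q'$, and $P$ is emptied. All other contents can be carried over, and there are no other arcs. Let $T$ be the total number of periods.

A winning strategy incurs no stage cost. It serves waived tests from $P$, the first enforced test from $S$, and all later tests from $Q'$.

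Conversely, suppose a policy has expected stage cost at most $2^{-T}e$. Then it pays at most $e$ on every scenario. Read off a strategy from the scenarios in which all tests are waived, taking each chosen value to be the flow from the common supply to the first reservoir. Any one of these tests could have been the first to be enforced, and then $P$ and $Q'$ would contain only purchased water. So every test holds up to $e$, and the sentence is true.

A terminal cost of $2^{-T}e/F$ now gives a gap of at least $F$ and ensures Condition 3. ∎

## 4 Charging rounding errors to the demand

Let $0<\delta\le1$, $K=1+\delta/(4N)$ and $\eta=\delta/(2NU^2)$. Then $K^{2N}\le e^{\delta/2}\le1+\delta$. Define the grid $\Gamma=\{0\}\cup\{\eta K^i:i\ge0\}$.

Let $[s]\in\Gamma^d$ be obtained from $s$ by rounding assets down and liabilities up. Then $[s]\preceq s$, and

$$
[s]_i\ge s_i/K-\eta\ \text{ for assets},\qquad [s]_i\le\max\{Ks_i,\eta\}\ \text{ for liabilities}. \tag{4}
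$$

For $j=0,\dots,\ell$, let $G_j=\Gamma^d\cap[0,2(j+1)K^jU]^d$. Each $G_j$ has at most $M^d$ points, where $M=O(\frac N\delta\log\frac{NU}\delta)$. If $s\in G_{j-1}$ and $\alpha\le2$, then $[s+X_{t,j}^{1,\alpha}]\in G_j$.

> **Algorithm 1: RoundedDP$(\alpha,\delta)$**
> 1. Set $\hat v_T\leftarrow0$ on $G_0$.
> 2. For $t=T$ down to $1$:
>    - For $s\in G_\ell$, set $w_{t,\ell}(s)\leftarrow\min_{y\in G_0}\{g_t(s,y)+\hat v_t(y)\}$ and store a minimizer.
>    - For $j=\ell$ down to $1$ and $s\in G_{j-1}$, set $w_{t,j-1}(s)\leftarrow\mathbb E\,w_{t,j}([s+X_{t,j}^{1,\alpha}])$.
>    - Set $\hat v_{t-1}\leftarrow w_{t,0}$.
> 3. Return $\hat z=\hat v_0(0)$ and the following policy. In state $s$, minimize $w_{t,\ell}(s')$ over $s'\in G_\ell$ with $s'\preceq s$, and move to the position stored for that $s'$.

**Theorem 4.1.** *Assume Conditions 1–3 and let $\alpha\in[\frac12,2]$. The policy of Algorithm 1 has expected cost at most $\hat z$ when demands are scaled by any factor in $(0,\alpha]$, and*

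$$
z(\alpha)\le\hat z\le(1+\delta)\,z\big((1+\delta)\alpha\big).
$$

*For fixed $d$, the running time is polynomial in the binary input size and $1/\delta$.*

*Proof.* *Cost of the policy.* We show by backward induction that its expected cost after period $t-1$, from position $y\in G_0$, is at most $\hat v_{t-1}(y)$.

Let $s$ be the true state in period $t$. Let $\hat s$ be obtained from $y$ by adding the $X_{t,j}^{1,\alpha}$ one at a time and rounding after each addition. Then $\hat s\in G_\ell$ and $\hat s\preceq s$. If the policy selects $s'$ and moves to $y'$, free disposal and the induction hypothesis bound its remaining cost by

$$g_t(s',y')+\hat v_t(y')=w_{t,\ell}(s')\le w_{t,\ell}(\hat s).$$

By independence, the expectation of the last term is $\hat v_{t-1}(y)$. In particular, $z(\alpha)\le\hat z$.

*Upper bound on $\hat z$.* The value $\hat z$ is the optimum of a finite DP in which the state is rounded after every addition. It is therefore at most the cost of any nonanticipative policy for that DP, including policies that depend on the whole history.

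Take any policy for demand scale $(1+\delta)\alpha$, with states $s_t$ and positions $y_t\in[0,U]^d$. Regard these as functions of the unscaled $X_{t,j}$. Define

$$
a_t=K^{-(\ell+1)t},\qquad b_t=\frac{K^{(\ell+1)t}}{1+\delta},\qquad \hat y_t=[y_t^{a_t,b_t}].
$$

For $0\le t\le T$ we have $1/(1+\delta)\le b_t\le a_t\le1$ and $\hat y_t\in G_0$. Play the positions $\hat y_t$ in the rounded DP, and call the resulting states $\hat s_t$.

There are $\ell+1$ roundings between $y_{t-1}^{a_{t-1},b_{t-1}}$ and $\hat s_t$. Put $\Delta=2(\ell+1)\eta$ and $S=\sum_jX_{t,j}$. By (4), an asset $i$ satisfies

$$
\hat s_{t,i}\ge K^{-(\ell+1)}(a_{t-1}y_{t-1,i}+S_i)-\Delta\ge a_ts_{t,i}-\Delta,
$$

because $a_{t-1}\le1$. A liability $i$ satisfies

$$
\hat s_{t,i}\le K^{\ell+1}(b_{t-1}y_{t-1,i}+\alpha S_i)+\Delta\le b_ts_{t,i}+\Delta,
$$

because $K^\ell\le2$ and $\alpha\le b_{t-1}(1+\delta)\alpha$.

Thus $\hat s_t$ is within sup-distance $\Delta$ of some $s'\succeq s_t^{a_t,b_t}$. Recourse, free disposal and divisibility give, in turn,

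$$
g_t(\hat s_t,\hat y_t)\le g_t(s',\hat y_t)+U\Delta\le g_t(s_t^{a_t,b_t},y_t^{a_t,b_t})+U\Delta\le g_t(s_t,y_t)+U\Delta .
$$

Sum over $t$, take expectations, and take the infimum over policies. Since $TU\Delta=\delta/U$, Condition 3 gives the bound.

*Running time.* There are at most $TM^{2d}$ evaluations of the $g_t$, and at most $NM^d$ expectations. For $X=\theta D$, the point $[s+X^{1,\alpha}]$ is a step function of $D$ with at most $dM$ explicit jumps. Each such expectation therefore takes $O(dM)$ oracle calls. Explicit lists are summed directly.

Grid points have polynomial length. Each of the $N$ layers of the computation multiplies a common denominator of the table by polynomially many input or oracle denominators. So all numbers have polynomial length. ∎

Table entries are $O(NU^2)$, so distribution functions known to polynomially many bits suffice. The proof also tolerates an oracle that overestimates $g_t$ by a factor of at most $\rho$. The upper bound is then multiplied by $\rho$ only once.

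## 5 Bounding the sensitivity to demand

**Proposition 5.1.** *Under Conditions 1–4, for $1\le\alpha\le2$,*

$$z(\alpha)\le\alpha^{(\lambda+1)N}\big(z(1)+2N^2U^2\tau\big).$$

*Proof.* *Case (a).* Call a demand *large* if $D\ge R/2$. Restricted to the event that it is not large, the law of $\alpha D$ has the same atom at $0$ as $D$. The rest of this restricted law lies in $(0,R)$ and has density at most

$$f(u/\alpha)/\alpha\le\alpha^\lambda f(u).$$

The restricted law is therefore at most $\alpha^\lambda$ times the law of $D$.

Take a policy $\pi$ for scale $1$ with positions in $[0,U]^d$. In the scaled problem, apply $\pi$ to the observed vectors until a large demand occurs, and choose position $0$ from then on. By independence and nonnegativity of costs, the periods before the first large demand contribute at most $\alpha^{\lambda N}$ times the cost of $\pi$.

Each remaining period costs at most $U+U(U+2\ell U)\le2(\ell+1)U^2$. A large demand occurs with probability at most $N\tau$, so these periods contribute at most $2N^2U^2\tau$.

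*Case (b).* Fix $u\ge0$ and let $\psi(\alpha)=\mathbb E(\alpha D-u)^+$. This function is convex in $\alpha$. For almost every $\alpha$, with $v=u/\alpha$,

$$
\psi'(\alpha)=\mathbb E(D-v)^++v\Pr(D>v)\le(\lambda+1)\psi(\alpha)/\alpha+\tau .
$$

Integrating gives $\psi(\alpha)\le\gamma(\psi(1)+\tau)$, where $\gamma=\alpha^{\lambda+1}$.

Let $\varphi:\mathbb R_+\to\mathbb R_+$ be nondecreasing, convex and $U$-Lipschitz. Then $\varphi(x)=\varphi(0)+\int(x-u)^+\,d\nu(u)$ for a nonnegative measure $\nu$ of mass at most $U$. Hence

$$
\mathbb E\varphi(\alpha D)\le\gamma\big(\mathbb E\varphi(D)+U\tau\big). \tag{5}
$$

The functions $z_t$ in (1) are nonnegative, convex, $U$-Lipschitz and nondecreasing in the liabilities. Applying (5) to one demand at a time, conditionally on the other vectors, gives

$$
\mathbb E\,z_t\Big(y+\sum_jX^{1,\alpha}_{t,j}\Big)\le\gamma^\ell\big(v_{t-1}(y)+\ell U\tau\big).
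$$

Let $v_t^\alpha$ denote the functions $v_t$ of the scaled problem. Since $g_t\ge0$, backward induction yields $v_t^\alpha\le\gamma^k(v_t+kU\tau)$ with $k=\ell(T-t)$. Take $t=0$.

*Case (c).* Multiply every position of a policy for scale $1$ by $\alpha$. There are no supplies, so every state is also multiplied by $\alpha$. Therefore $z(\alpha)\le\alpha^\lambda z(1)$. ∎

## 6 The approximation scheme

### 6.1 Under Condition 4: a worst-case FPTAS

**Theorem 6.1.** *Fix $d$, and assume Conditions 1–4 with $\tau\le\epsilon/(8N^2U^3)$. Then RoundedDP$(1,\delta)$ with $\delta=\epsilon/(4(\lambda+2)N)$ returns a policy of cost at most $\hat z$, where $z^*\le\hat z\le(1+\epsilon)z^*$. It runs in time polynomial in the binary input size, $\lambda$ and $1/\epsilon$.*

*Proof.* By Condition 3, $2N^2U^2\tau\le\epsilon z^*/4$. Thm. 4.1 and Prop. 5.1 give

$$
\hat z\le(1+\delta)^{(\lambda+2)N}(1+\epsilon/4)\,z^*\le e^{\epsilon/2}z^*\le(1+\epsilon)z^* .
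$$

The other claims are part of Thm. 4.1. ∎

### 6.2 Without Condition 4: a smoothed FPTAS

A second run at a slightly smaller demand scale gives a lower bound on the optimum. The algorithm can therefore recognize when its grid is fine enough.

> **Algorithm 2: CertifiedScheme$(\alpha,\epsilon)$, for $\alpha\in[1,2]$**
> 1. Let $\delta$ be the largest power of $2$ not exceeding $\epsilon/8$.
> 2. Set $i\leftarrow\lceil\alpha/\delta\rceil$.
> 3. Compute $\hat z_+$ by RoundedDP$(i\delta,\delta)$ and $\hat z_-$ by RoundedDP$((i-3)\delta,\delta)$.
> 4. If $(1+\delta)\hat z_+\le(1+\epsilon)\hat z_-$, return $\hat z_+$ and its policy. Otherwise halve $\delta$ and go to step 2.

**Theorem 6.2.** *Fix $d$ and assume Conditions 1–3. For every $\alpha\in[1,2]$, Algorithm 2 stops and returns a policy of cost at most $(1+\epsilon)z(\alpha)$ for demand scale $\alpha$.*

*Let $\sigma,p\in(0,1]$, and let $\alpha$ be uniform on $[1,1+\sigma]$. With probability at least $1-p$, the running time is polynomial in the binary input size, $1/\epsilon$, $1/\sigma$ and $1/p$.*

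*Proof.* Both scales in step 3 lie in $[\frac12,2]$. Thm. 4.1 and the monotonicity of $z$ give

$$
\hat z_+\le(1+\delta)\,z((i+2)\delta),\qquad z((i-3)\delta)\le\hat z_-\le(1+\delta)\,z(\alpha).
$$

The returned policy costs at most $\hat z_+$ at scale $\alpha\le i\delta$. When the test passes, $\hat z_+\le(1+\epsilon)\hat z_-/(1+\delta)\le(1+\epsilon)z(\alpha)$.

Call $i$ *bad* if

$$\ln z((i+2)\delta)-\ln z((i-3)\delta)>\epsilon/4 .$$

If $i$ is not bad, the test passes, because $(1+\delta)^2e^{\epsilon/4}\le1+\epsilon$. By Condition 2(iii), $z$ is Lipschitz in $\alpha$, and by (2) it is bounded away from zero. So no index is bad for small $\delta$, and the algorithm stops.

Sum the displayed differences over $1/\delta\le i\le2/\delta$. They telescope, and by (2) their sum is at most $5L$, where $L=\ln(4NU^3)$. Thus at most $20L/\epsilon$ indices are bad, whatever the value of $\delta$.

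Each index occurs with probability at most $\delta/\sigma$. With probability at least $1-p$, the algorithm therefore stops no later than the first round with $\delta\le\epsilon\sigma p/(20L)$. Thm. 4.1 bounds the time spent up to that round. ∎

## 7 Concluding remarks

The FPTAS of [8] has no unconditional extension to two state variables unless P = NP. For divisible resources with free disposal, however, only a narrow set of instances is difficult in any fixed dimension: those whose optimal cost changes sharply under a tiny change in demand. Regular tails exclude this behavior, and no instance exhibits it at more than a small fraction of demand scales.

These results do not remove the curse of dimensionality, since the degree of the running time grows linearly with $d$. They also do not cover indivisible resources or general linear systems without free disposal. It remains open whether Condition 2 can be weakened to include such problems, and how many reservoirs are needed for Thm. 3.2.

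## References

[1] R. Beier and B. Vöcking, Typical properties of winners and losers in discrete optimization, *SIAM J. Comput.* 35 (2006).

[2] A. Bhalgat, A. Goel and S. Khanna, Improved approximation results for stochastic knapsack problems, *SODA* (2011).

[3] W. Chen, M. Dawande and G. Janakiraman, Fixed-dimensional stochastic dynamic programs: an approximation scheme and an inventory application, *Oper. Res.* 62 (2014).

[4] M. Dyer and L. Stougie, Computational complexity of stochastic programming problems, *Math. Program.* 106 (2006).

[5] H. Fu, J. Li and P. Xu, A PTAS for a class of stochastic dynamic programs, arXiv:1805.07742 (2018).

[6] N. Halman, D. Klabjan, C.-L. Li, J. Orlin and D. Simchi-Levi, Fully polynomial time approximation schemes for stochastic dynamic programs, *SIAM J. Discrete Math.* 28 (2014).

[7] N. Halman, D. Klabjan, M. Mostagir, J. Orlin and D. Simchi-Levi, A fully polynomial-time approximation scheme for single-item stochastic inventory control with discrete demand, *Math. Oper. Res.* 34 (2009).

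[8] N. Halman and G. Nannicini, Toward breaking the curse of dimensionality: an FPTAS for stochastic dynamic programs with multidimensional actions and scalar states, *SIAM J. Optim.* 29 (2019); arXiv:1811.11680.

[9] O. Ibarra and C. Kim, Fast approximation algorithms for the knapsack and sum of subset problems, *J. ACM* 22 (1975).

[10] G. Lan, Complexity of stochastic dual dynamic programming, *Math. Program.* 191 (2022).

[11] V. Leclère, SDDP has polynomial iteration complexity in the horizon, arXiv:2610.12713 (2026).

[12] G. McCormick, Computability of global solutions to factorable nonconvex programs: Part I, *Math. Program.* 10 (1976).

[13] D. Spielman and S.-H. Teng, Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time, *J. ACM* 51 (2004).

[14] C. Swamy and D. Shmoys, Sampling-based approximation algorithms for multistage stochastic optimization, *SIAM J. Comput.* 41 (2012).

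[15] S. Travers, The complexity of membership problems for circuits over sets of integers, *Theoret. Comput. Sci.* 369 (2006).

[16] G. Woeginger, When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)?, *INFORMS J. Comput.* 12 (2000).

[17] S. Zhang and X. A. Sun, Stochastic dual dynamic programming for multistage stochastic mixed-integer nonlinear optimization, *Math. Program.* 196 (2022).
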